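\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\sln}[1]{\mathfrak{sl}_{#1}}
\newcommand{\D}[1]{\Delta_{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Case}[1]{\par\smallskip\noindent\textit{Case #1.}\ }
\DeclareMathOperator{\cone}{cone}

\title{Canonical bases of \(\sln4\)-modules are monomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goertzen and Williamson proposed to recover canonical bases at \(q=1\) from
invariant cones and from an optimisation problem, and they conjectured that the
canonical basis of an irreducible \(\sln n\)-module is the unique optimum when
\(n\leqslant4\). In this paper we settle the question about cones: the canonical
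basis spans the minimal invariant cone of every irreducible \(\sln n\)-module if
and only if \(n\leqslant4\). Indeed, for \(n\leqslant4\) each canonical basis
vector is, up to a scalar, a monomial in the raising and lowering Chevalley
generators applied to the highest weight vector. We deduce the conjecture for
\(n\leqslant3\), and its local form for \(n=4\).
\end{abstract}

\keywords{Canonical bases, Chevalley generators, invariant cones, flag minors,
Gelfand--Tsetlin bases}

\maketitle

\section{Introduction}

Let \(V\) be a finite-dimensional irreducible module for \(\sln n(\mathbb R)\).
The Chevalley generators \(E_i\) and \(F_i\) act on the canonical basis of \(V\)
by nonnegative matrices. The basis is defined by means of the quantum group
\cite{Kas,L90}, whereas nonnegativity makes sense at \(q=1\). Our concern is how
far nonnegativity alone determines the basis.

Goertzen and Williamson \cite{GW} introduced two ways of making such questions
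precise. The first is to compare the cones that are stable under the generators.
For Specht modules, with generators \(1+s\), they proved that the
Kazhdan--Lusztig basis spans the maximal invariant cone for hooks, two-column
shapes and the shapes \((m-2,2)\), and they found that it does not for
\((4,4,1)\). The second is to maximise the trace of the Gram matrix over the
unitriangular bases on which the generators act nonnegatively. For
\(\sln n\)-modules, with triangularity taken relative to the Gelfand--Tsetlin
basis, they conjectured that the canonical basis is the unique maximum when
\(n\leqslant4\). They checked this for the \(\sln4\)-modules given by partitions
of size at most \(10\), and they suggested comparing invariant cones in this
setting too.

The minimal invariant cone of \(V\) is generated by the images of the highest
weight vector under monomials in the Chevalley generators. For \(n\leqslant3\) it
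is spanned by the canonical basis, since Lusztig \cite{L90} showed that this
basis then consists of monomials in the \(F_i\). For \(n=4\) monomials in the
\(F_i\) no longer suffice: the list of basis elements found by Xi \cite{Xi}
includes genuine polynomials (see \cite{Ltight,Rei} for the general theory of
monomials in canonical bases). For \(n=6\) the canonical basis need not span the
minimal cone, as one sees from the Mirkovi\'c--Vilonen basis \cite{BKK,Fell}.

We show that the polynomial elements for \(\sln4\) become monomials, in every
irreducible module, once the \(E_i\) are allowed as well as the \(F_i\). We also
show that this fails for every \(n\geqslant5\). Thus the canonical basis always
spans the minimal invariant cone, and the dual canonical basis the maximal one,
precisely when \(n\leqslant4\) (Theorem~\ref{main}). The proofs use the
descriptions of dual canonical basis elements as products given by Berenstein and
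Zelevinsky \cite{BZ} and by Leclerc, Nazarov and Thibon \cite{LNT}.

We then apply this to the optimisation problem, in the form stated in
Definition~\ref{feasible}. The conjecture follows for \(n\leqslant3\). For
\(n=4\) and every highest weight, the canonical basis is a strict local maximum
and is the unique maximum among bases with nonnegative Gram matrix. It is also
the unique global maximum for suitable scalings of the Gelfand--Tsetlin basis. We
do not prove global maximality for \(n=4\) with an arbitrary scaling, and that
part of the conjecture remains open.

Sections~\ref{s:can}, \ref{s:cones} and~\ref{s:minors} supply what we need about
canonical bases, invariant cones and flag minors. Section~\ref{s:large} treats
\(n\geqslant5\). In Section~\ref{s:std} we compute the action of the generators on
the dual canonical basis for \(\sln4\), and in Section~\ref{s:main} we prove the
main theorem. The optimisation problem is the subject of Section~\ref{s:opt}.

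\section{Canonical bases}\label{s:can}

Let \(\mathcal X=\{E_i,F_i\mid 1\leqslant i<n\}\) be the set of Chevalley
generators of \(\sln n(\mathbb R)\), and let \(\alpha_1,\dots,\alpha_{n-1}\) be
the simple roots. Let \(V=V(\lambda)\) be the irreducible module of dominant
highest weight \(\lambda\), with highest weight vector \(v_\lambda\). It has a
unique inner product for which \(\ip{v_\lambda}{v_\lambda}=1\) and \(E_i\) is
adjoint to \(F_i\). We write \(X^*\) for the adjoint of \(X\in\mathcal X\).

Let \(C\) be the canonical basis of \(V\) at \(q=1\). The basis \(C^\vee\) dual to
it under the inner product is the \emph{dual canonical basis}. Both bases consist
of weight vectors and contain \(v_\lambda\). For \(t\in C^\vee\) let \(c_t\) be
the corresponding element of \(C\). We shall use three standard facts.
\begin{enumerate}
\item[(C1)] Each \(X\in\mathcal X\) has a nonnegative matrix in \(C\), and hence
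in \(C^\vee\) \cite[Theorem 22.1.7]{Lbook}.
\item[(C2)] Each subspace \(F_i^kV\) is spanned by a subset of \(C\)
\cite[Chapter 14]{Lbook}.
\item[(C3)] If \(c\in C\) has weight in
\(\lambda-\mathbb N\alpha_i-\mathbb N\alpha_{i+1}\), then \(c\) is obtained from
\(v_\lambda\) by applying a product of divided powers of \(F_i\) and \(F_{i+1}\)
\cite[3.4]{L90}.
\end{enumerate}

\begin{defi}
A vector of \(V\) is \emph{monomial} if it is a positive multiple of
\(X_1\cdots X_rv_\lambda\) for some \(r\geqslant0\) and
\(X_1,\dots,X_r\in\mathcal X\).
\end{defi}

We say that \(u\in C^\vee\) \emph{occurs} in \(x\in V\) if its coefficient
\(\ip{x}{c_u}\) is nonzero.

\begin{defi}
Let \(t,u\in C^\vee\). We say that \(t\) \emph{reduces} to \(u\), and write
\(t\to u\), if there is an \(X\in\mathcal X\) such that \(u\) occurs in \(Xt\)
but not in \(Xt'\) for any other \(t'\in C^\vee\).
\end{defi}

\begin{lemm}\label{reduce}
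We have \(t\to u\) if and only if \(c_t\) is a positive multiple of \(Yc_u\) for
some \(Y\in\mathcal X\). In particular, if \(t\to u\) and \(c_u\) is monomial then
\(c_t\) is monomial.
\end{lemm}

\begin{proof}
The coefficient of \(c_{t'}\) in \(X^*c_u\) is \(\ip{Xt'}{c_u}\), which is
nonnegative by (C1).
\end{proof}

\section{Invariant cones}\label{s:cones}

An \emph{invariant cone} is a nonzero closed convex cone in \(V\) that contains no
line and is stable under every \(X\in\mathcal X\). We write \(K^\vee\) for the
dual of a cone \(K\) under the inner product, and \(\cone(B)\) for the cone
spanned by a finite set \(B\).

Let \(K_{\min}\) be the closed convex cone generated by the monomial vectors, and
put \(K_{\max}=K_{\min}^\vee\). The cone \(K_{\min}\) spans \(V\), and it lies in
\(\cone(C)\) by (C1). Hence \(K_{\min}\) and \(K_{\max}\) are invariant cones. The
next lemma is the counterpart of the existence of extreme cones in Specht modules
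\cite{GW}.

\begin{lemm}\label{sandwich}
If \(K\) is an invariant cone, then
\(K_{\min}\subseteq\varepsilon K\subseteq K_{\max}\) for some
\(\varepsilon\in\{1,-1\}\).
\end{lemm}

\begin{proof}
Take a nonzero vector of \(K\) and apply operators \(E_i\) for as long as the
result can be kept nonzero. We arrive at a nonzero multiple of \(v_\lambda\). So
\(v_\lambda\in\varepsilon K\) for some sign \(\varepsilon\), and
\(K_{\min}\subseteq\varepsilon K\). In particular \(K\) spans \(V\), so that
\((\varepsilon K)^\vee\) is also an invariant cone. It therefore contains
\(K_{\min}\) or \(-K_{\min}\). The second alternative is impossible, since
\(\ip{v_\lambda}{v_\lambda}>0\).
\end{proof}

\begin{lemm}\label{obstruction}
Let \(t\in C^\vee\) with \(t\neq v_\lambda\). If \(c_t\in K_{\min}\), then
\(t\to u\) for some \(u\in C^\vee\).
\end{lemm}

\begin{proof}
Let \(K\) be the cone spanned by \(v_\lambda\) and the finitely many vectors
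\(Yc_u\), where \(Y\in\mathcal X\) and \(u\in C^\vee\). By (C1) we have
\(K_{\min}\subseteq K\subseteq\cone(C)\). Since \(c_t\) spans an extreme ray of
\(\cone(C)\), one of the generators of \(K\) is a positive multiple of \(c_t\).
Now apply Lemma~\ref{reduce}.
\end{proof}

\section{Flag minors}\label{s:minors}

Let \(Z\) be an \(n\times n\) matrix of indeterminates. For each nonempty proper
subset \(I\) of \([1,n]\), let \(\D I\) be the minor of \(Z\) with rows
\([1,|I|]\) and columns \(I\). These \emph{flag minors} are irreducible
polynomials, no two of which are proportional. Let \(R\) be the real algebra that
they generate. The Chevalley generators act on \(R\) by derivations. The
derivation \(E_i\) replaces \(i+1\) by \(i\) in the index set of a minor, and
\(F_i\) replaces \(i\) by \(i+1\). The result is zero if the index to be removed
is absent or the index to be inserted is already present.

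It is classical that \(R=\bigoplus_\lambda V(\lambda)\). If \(\lambda\) has
coordinates \(l_1,\dots,l_{n-1}\) in the fundamental weights, then \(V(\lambda)\)
is spanned by the products having \(l_k\) minors of size \(k\) for each \(k\), and
\(v_\lambda=\prod_k\D{[1,k]}^{l_k}\). The union of the bases \(C^\vee\) will be
called the dual canonical basis of \(R\).

\begin{rema}\label{lift}
Restriction to the group \(U\) of upper unitriangular matrices embeds
\(V(\lambda)\) in \(\mathbb R[U]\). By the construction of the canonical basis of
\(V(\lambda)\) \cite[Chapter 14]{Lbook}, it carries \(C^\vee\) onto the set of
those elements of the dual canonical basis of \(\mathbb R[U]\) that lie in the
image. The results of \cite{BZ,LNT} are stated for \(\mathbb R[U]\), and we
transfer them to \(R\) in this way.
\end{rema}

Following \cite{LZ}, we call two sets \emph{weakly separated} if they can be named
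\(I\) and \(J\) so that \(|I|\leqslant|J|\) and no element of \(I\setminus J\)
lies between two elements of \(J\setminus I\).

\begin{theo}[\cite{LNT}]\label{lnt}
A product of flag minors whose index sets are pairwise weakly separated belongs to
the dual canonical basis of \(R\).
\end{theo}

We also need the three-term Pl\"ucker relation. If \(a<b<c\) lie outside \(J\),
then
\begin{equation}\label{plucker}
\D{J\cup\{b\}}\D{J\cup\{a,c\}}
=\D{J\cup\{a\}}\D{J\cup\{b,c\}}+\D{J\cup\{c\}}\D{J\cup\{a,b\}}.
\end{equation}

\section{Non-monomial canonical basis vectors}\label{s:large}

Assume in this section that \(n\geqslant5\). Let \(\mathcal I\) consist of all
intervals in \([1,n]\) of size at least \(2\) and at most \(n-1\), together with
the sets
\[
\{1\},\quad\{n\},\quad\{2,4\},\quad\{1,4\},\ \{1,5\},\ \dots,\ \{1,n\}.
\]
These sets are pairwise weakly separated. This is clear for two intervals, and for
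any pair that includes \(\{1\}\) or \(\{n\}\). A two-element set is weakly
separated from every interval of size at least \(2\), and the remaining pairs are
immediate.

For \(a\in\mathbb Z^{\mathcal I}\) put \(\Delta^a=\prod_{I\in\mathcal I}\D I^{a_I}\).
By Theorem~\ref{lnt}, the \(\Delta^a\) with \(a\in\mathbb N^{\mathcal I}\) are
distinct elements of the dual canonical basis. In particular, the minors indexed
by \(\mathcal I\) are algebraically independent.

\begin{lemm}\label{laurent}
If \(X\in\mathcal X\) and \(I\in\mathcal I\), then \(X\D I\) is a Laurent
polynomial in the minors indexed by \(\mathcal I\).
\end{lemm}

\begin{proof}
Append the column \((0,1)^{\mathsf T}\) to the first two rows of \(Z\). The
Pl\"ucker coordinates of the resulting \(2\times(n+1)\) matrix are the flag minors
of sizes \(1\) and \(2\). Those indexed by \(\mathcal I\) correspond to the sides
and diagonals of a triangulation of the \((n+1)\)-gon. All the others are Laurent
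polynomials in them, by the Laurent phenomenon \cite{FZ1,FZ2}. This deals with the
case \(|I|\leqslant2\).

Now let \(I=[a,b]\) with \(b-a\geqslant2\). If \(X\D I\) is nonzero, it is the
minor indexed by \([a,b]^+=[a,b-1]\cup\{b+1\}\) or by
\([a,b]^-=\{a-1\}\cup[a+1,b]\). Taking \(J=[a+1,b-1]\) in \eqref{plucker} gives
\begin{align*}
\D{[a+1,b]}\D{[a,b]^+}&=\D{[a,b-1]}\D{[a+1,b+1]}+\D{[a+1,b]^+}\D{[a,b]},\\
\D{[a,b-1]}\D{[a,b]^-}&=\D{[a,b-1]^-}\D{[a,b]}+\D{[a+1,b]}\D{[a-1,b-1]}.
\end{align*}
The lemma follows by induction on \(b-a\).
\end{proof}

\begin{prop}\label{large}
If \(n\geqslant5\), then some irreducible \(\sln n\)-module has a canonical basis
vector outside \(K_{\min}\).
\end{prop}

\begin{proof}
Let \(X\in\mathcal X\). By Lemma~\ref{laurent} each ratio \(X\D I/\D I\), for
\(I\in\mathcal I\), is a Laurent polynomial. Let
\(A_X\subset\mathbb Z^{\mathcal I}\) be the finite set of exponents that appear in
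at least one of these ratios. Since \(X\) is a derivation,
\begin{equation}\label{expand}
X\Delta^a=\sum_{e\in A_X}\ell_{X,e}(a)\,\Delta^{a+e}
\end{equation}
for certain nonzero linear forms \(\ell_{X,e}\).

We claim that \(|A_X|\geqslant2\). The generator \(F_i\) acts nontrivially on
\(\D{[1,i]}\). It also acts nontrivially on the minor indexed by \(\{1,n\}\),
\(\{2,4\}\) or \(\{i-1,i\}\), according as \(i=1\), \(i=2\) or \(i\geqslant3\).
Likewise \(E_i\) acts nontrivially on \(\D{[i+1,n]}\), and on the minor indexed by
\(\{1,n\}\), \(\{1,n-1\}\) or \(\{i+1,i+2\}\), according as \(i=n-1\), \(i=n-2\) or
\(i\leqslant n-3\). So at least two of the ratios \(X\D I/\D I\) are nonzero. They
have different denominators in lowest terms, and so they are not proportional.
This proves the claim.

Choose \(a\in\mathbb N^{\mathcal I}\) so that, for all \(X\in\mathcal X\) and
\(e,e'\in A_X\), the vectors \(a+e\) and \(a+e-e'\) have positive coordinates and
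\(\ell_{X,e'}(a+e-e')\neq0\). This is possible, because we need only take \(a\)
large and avoid finitely many hyperplanes. Let \(t=\Delta^a\), which is not a
highest weight vector.

Suppose that \(u\) occurs in \(Xt\). Then \(u=\Delta^{a+e}\) for some
\(e\in A_X\). Choose \(e'\in A_X\) with \(e'\neq e\). By \eqref{expand}, \(u\) also
occurs in \(X\Delta^{a+e-e'}\), and so the basis element \(\Delta^{a+e-e'}\neq t\)
lies in the same module as \(t\). Hence \(t\) admits no reduction, and
\(c_t\notin K_{\min}\) by Lemma~\ref{obstruction}.
\end{proof}

\section{Standard products for \(\sln4\)}\label{s:std}

Let \(n=4\), and put \(\Omega=\D2\D{134}-\D1\D{234}\). By a \emph{variable} we mean
\(\Omega\) or one of the fourteen flag minors. The variables satisfy the following
relations. The first eleven come from the Pl\"ucker relations and the definition of
\(\Omega\), and the last four follow from them by substitution.
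\begin{equation}\label{rels}
\begin{aligned}
\D2\D{13}&=\D1\D{23}+\D3\D{12},&\D{13}\D{124}&=\D{12}\D{134}+\D{14}\D{123},\\
\D2\D{14}&=\D1\D{24}+\D4\D{12},&\D{23}\D{124}&=\D{12}\D{234}+\D{24}\D{123},\\
\D3\D{14}&=\D1\D{34}+\D4\D{13},&\D{23}\D{134}&=\D{13}\D{234}+\D{34}\D{123},\\
\D3\D{24}&=\D2\D{34}+\D4\D{23},&\D{24}\D{134}&=\D{14}\D{234}+\D{34}\D{124},\\
\D2\D{134}&=\Omega+\D1\D{234},&\D3\D{124}&=\Omega+\D4\D{123},\\
\D{13}\D{24}&=\D{12}\D{34}+\D{14}\D{23},\\
\Omega\D{13}&=\D3\D{12}\D{134}+\D1\D{34}\D{123},&
\Omega\D{24}&=\D2\D{34}\D{124}+\D4\D{12}\D{234},\\
\Omega\D{23}&=\D3\D{12}\D{234}+\D2\D{34}\D{123},&
\Omega\D{14}&=\D1\D{34}\D{124}+\D4\D{12}\D{134}.
\end{aligned}
\end{equation}

\begin{defi}
Two variables are \emph{compatible} unless their product is the left side of one of
the relations \eqref{rels}. A \emph{standard product} is a product of pairwise
compatible variables, with repetitions allowed. It \emph{contains} the variables
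that are among its factors and \emph{avoids} the others.
\end{defi}

The variables \(\D1,\D{12},\D{123},\D4,\D{34},\D{234}\) are compatible with all
variables, and we call them \emph{frozen}. The \emph{support} of a standard product
is the set of non-frozen variables that it contains.

Give the frozen variables cost \(0\), give \(\D{13}\), \(\D{24}\) and \(\Omega\)
cost \(3\), and give the other variables cost \(2\). In each relation
\eqref{rels}, both terms on the right have smaller total cost than the left side.
So repeated use of the relations expresses any product of variables in terms of
standard products. With Remark~\ref{lift}, the result of Berenstein and Zelevinsky
for type \(A_3\) therefore takes the following form.

\begin{theo}[\cite{BZ}]\label{bz}
The standard products form the dual canonical basis of \(R\).
\end{theo}

\begin{rema}\label{symm}
It follows that the relations \eqref{rels} give a presentation of \(R\). Consider
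the two involutions of the set of variables given by
\begin{align*}
\sigma&:\ \D1\leftrightarrow\D{123},\ \ \D2\leftrightarrow\D{124},\ \
\D3\leftrightarrow\D{134},\ \ \D4\leftrightarrow\D{234},\ \
\D{14}\leftrightarrow\D{23},\\
\rho&:\ \D I\mapsto\D{\{5-i\,\mid\, i\in I\}},
\end{align*}
the remaining variables being fixed. Both permute the relations, and so they define
automorphisms of \(R\) that permute the standard products. The automorphism
\(\sigma\) interchanges \(E_i\) with \(E_{4-i}\) and \(F_i\) with \(F_{4-i}\), while
\(\rho\) interchanges \(E_i\) with \(F_{4-i}\). Hence both preserve the relation
\(\to\).

They also preserve the property that \(c_t\) is monomial. Indeed, \(\sigma\) takes
highest weight vectors to highest weight vectors, and \(\rho\) takes them to lowest
weight vectors. The canonical basis vector of lowest weight is monomial, by (C1),
because its weight space has dimension one.
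\end{rema}

We turn to the action of \(E_1\) and \(F_1\). Put
\[
(x_1,x_2,x_3,x_4)=(\D1,\D{14},\D{13},\D{134}),\qquad
(y_1,y_2,y_3,y_4)=(\D2,\D{24},\D{23},\D{234}).
\]
Then \(E_1y_a=x_a\) and \(F_1x_a=y_a\), while \(E_1x_a=F_1y_a=0\). Both operators
kill the other seven variables. Six of the relations \eqref{rels} read
\(y_ax_b=x_ay_b+p_{ab}\), for \(a<b\), where
\begin{align*}
p_{12}&=\D4\D{12},&p_{13}&=\D3\D{12},&p_{14}&=\Omega,\\
p_{23}&=\D{12}\D{34},&p_{24}&=\D{34}\D{124},&p_{34}&=\D{34}\D{123}.
\end{align*}
We set \(p_{aa}=0\). The other nine incompatibilities are as follows: \(\D3\) is
incompatible with \(x_2,y_2\) and \(\D{124}\); the variable \(\D{124}\) is
incompatible with \(x_3,y_3\); and \(\Omega\) is incompatible with
\(x_2,y_2,x_3,y_3\). Every standard product can thus be written as
\begin{equation}\label{form}
m=z\,x_{a_1}\cdots x_{a_r}\,y_{a_{r+1}}\cdots y_{a_k},
\qquad a_1\leqslant\dots\leqslant a_k,
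\end{equation}
where \(z\) avoids all the \(x_a\) and \(y_a\). The formulas below are those of
Frenkel and Khovanov \cite{FK} for tensor products of \(\sln2\)-modules, adapted to
this setting.

\begin{lemm}\label{action1}
If \(m\) is the standard product \eqref{form}, then
\begin{align*}
E_1m&=(k-r)\,\frac{m\,x_{a_{r+1}}}{y_{a_{r+1}}}
 +\sum_{r<j<k}(k-j)\,\frac{m\,p_{a_ja_{j+1}}}{y_{a_j}y_{a_{j+1}}},\\
F_1m&=r\,\frac{m\,y_{a_r}}{x_{a_r}}
 +\sum_{0<j<r}j\,\frac{m\,p_{a_ja_{j+1}}}{x_{a_j}x_{a_{j+1}}},
\end{align*}
where terms with coefficient zero are omitted. Every nonzero quotient displayed
here is a standard product.
\end{lemm}

\begin{proof}
We have \(E_1m/m=\sum_{j>r}x_{a_j}/y_{a_j}\) and
\(F_1m/m=\sum_{j\leqslant r}y_{a_j}/x_{a_j}\). The formulas follow by telescoping,
since for \(a\leqslant b\)
\[
\frac{x_b}{y_b}-\frac{x_a}{y_a}=\frac{p_{ab}}{y_ay_b},\qquad
\frac{y_a}{x_a}-\frac{y_b}{x_b}=\frac{p_{ab}}{x_ax_b}.
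\]
The first quotient in each formula has the form \eqref{form} with the same \(z\)
and the same sequence \(a_1,\dots,a_k\), and so it is standard.

In the other quotients a new non-frozen factor appears only when \((a_j,a_{j+1})\)
is \((1,3)\), \((2,4)\) or \((1,4)\). In the first case the sequence omits \(2\)
and includes \(3\). So \(m\) avoids \(x_2,y_2,\D{124}\), and the new factor \(\D3\)
is compatible with every factor of \(m\). In the second case \(m\) similarly avoids
\(x_3,y_3,\D3\), and in the third it avoids \(x_2,y_2,x_3,y_3\). These are the
conditions required for the new factors \(\D{124}\) and \(\Omega\).
\end{proof}

We call the first quotient in each formula the \emph{main term}. We call the
quotient involving \(p_{ab}\) the \emph{secondary term of type} \((a,b)\).

\begin{lemm}\label{steps1}
Let \(t\) be a standard product.
\begin{enumerate}
\item[(i)] Suppose that \(t\) is not divisible by any \(p_{ab}\) with \(a<b\). If
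\(X\in\{E_1,F_1\}\) and \(Xt\neq0\), then \(t\) reduces to the main term of \(Xt\).
\item[(ii)] If \(t\) contains \(\D{234}\) and avoids \(\D2,\D{23},\D{24}\), then
\(t\to t\D{134}/\D{234}\).
\item[(iii)] If \(t\) avoids \(\D{12},\D{134},\Omega\), and \(F_1t\neq0\), then
\(t\) reduces to the main term of \(F_1t\).
\item[(iv)] If \(t\) has support \(\{\D3,\D{13},\D{134}\}\) and avoids \(\D{12}\)
and \(\D{234}\), then \(t\to t\D{34}\D{123}/(\D{13}\D{134})\).
\end{enumerate}
\end{lemm}

\begin{proof}
Let \(u\) be the proposed target. A standard product \(m\) is determined by the
main term of \(E_1m\), and also by the main term of \(F_1m\). So in (i)--(iii) it
is enough to show that \(u\) is never a secondary term for the operator concerned.

(i) A secondary term is divisible by some \(p_{ab}\), and \(u\) is not.

(ii) Here \(u\) is the main term of \(E_1t\), and it contains \(x_4\). A secondary
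term of type \((a,b)\) in \(E_1m\) avoids \(x_c\) for all \(c>a\), and so it avoids
\(x_4\).

(iii) Since \(t\) avoids \(x_4\), the product \(u\) contains some \(y_c\) with
\(c\leqslant3\). A secondary term of type \((a,b)\) in \(F_1m\) avoids \(y_c\) for
all \(c<b\). So \(u\) could only have a type with \(b\leqslant3\). But \(p_{ab}\)
then contains \(\D{12}\), which \(u\) avoids.

(iv) Here \(u\) is the secondary term of type \((3,4)\) in \(F_1t\). Suppose that
\(u\) occurs in \(F_1m\). It avoids every \(y_c\), and so it is not the main term.
It avoids \(\D{12},\D{124},\Omega\), and so its type is \((3,4)\). Hence
\(m=ux_3x_4/p_{34}=t\).
\end{proof}

Next we consider \(E_2\). It acts by
\[
\D3\mapsto\D2,\quad\D{13}\mapsto\D{12},\quad\D{134}\mapsto\D{124},\quad
\D{34}\mapsto\D{24},\quad\Omega\mapsto\D2\D{124},
\]
and it kills the other variables.

\begin{lemm}\label{action2}
Let \(w\in\{\D3,\D{13},\D{134},\Omega\}\), and let \(m\) be a standard product
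containing \(w\). Then all factors of all standard products occurring in \(E_2m\)
are compatible with \(w\).
\end{lemm}

\begin{proof}
Let \(R_w\) be the span of the standard products whose factors are all compatible
with \(w\). Consider a relation \eqref{rels} whose left side either contains \(w\)
or consists of two variables compatible with \(w\). By inspection, its right side
involves only variables compatible with \(w\). It follows that \(R_w\) is a
subalgebra, and that \(ww'\in R_w\) for every variable \(w'\).

We have \(E_2w\in R_w\) in each of the four cases. We claim also that
\(wE_2w'\in R_w\) for every variable \(w'\) compatible with \(w\). If
\(w'\neq\Omega\), this holds because \(E_2w'\) is zero or a variable. If
\(w'=\Omega\) then \(w\neq\D{13}\), and the claim holds because at least one of
\(\D2\) and \(\D{124}\) is compatible with \(w\). The product rule now gives
\(E_2m\in R_w\).
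\end{proof}

\begin{lemm}\label{steps2}
Let \(t\) be a standard product.
\begin{enumerate}
\item[(i)] If \(t\) contains \(\D{34}\) and avoids \(\D3,\D{13},\D{134},\Omega\),
then \(t\to t\D{24}/\D{34}\).
\item[(ii)] Suppose that \(t\) avoids \(\D4,\D{13},\D{134}\). If \(t\) contains
\(\D3\), then \(t\to t\D2/\D3\). If \(t\) contains \(\Omega\) but not \(\D3\), then
\(t\to t\D2\D{124}/\Omega\).
\item[(iii)] If \(t\) contains \(\D3\) and \(\D{134}\), and avoids
\(\D4,\D{13},\D{234}\), then \(t\to t\Omega/(\D3\D{134})\).
\end{enumerate}
\end{lemm}

\begin{proof}
In each part we use the operator \(E_2\), and we write \(u\) for the proposed
target. The ideals \((\D4)\) and \((\D{234})\) are stable under \(E_2\) and are
spanned by standard products.

Let \(m\) be a standard product that avoids \(\D{13}\) and \(\D{134}\). Let \(k\) be
the number of its factors equal to \(\D3\), \(\Omega\) or \(\D{34}\). Modulo \(\D4\)
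we have \(\D3\D{124}\equiv\Omega\), \(\D3\D{24}\equiv\D2\D{34}\) and
\(\Omega\D{24}\equiv\D2\D{34}\D{124}\). Hence, modulo \(\D4\),
\begin{equation}\label{three}
E_2m\equiv
\begin{cases}
k\,m\D2/\D3&\text{if \(m\) contains \(\D3\),}\\
k\,m\D2\D{124}/\Omega&\text{if \(m\) contains \(\Omega\) but not \(\D3\),}\\
k\,m\D{24}/\D{34}&\text{otherwise.}
\end{cases}
\end{equation}
In the third case the congruence is an equality. When \(k>0\) the quotient on the
right is a standard product. It avoids \(\D{24}\) and \(\D{124}\) in the first case,
contains \(\D{124}\) but not \(\D{24}\) in the second, and contains \(\D{24}\) in the
third. So the quotient determines the case, and hence determines \(m\).

(i) The product \(u\) contains \(\D{24}\), which is incompatible with each of
\(\D3,\D{13},\D{134},\Omega\). If \(u\) occurs in \(E_2m\), then \(m\) avoids these
four variables, by Lemma~\ref{action2}. The third case of \eqref{three} shows that
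\(m=t\) is the one and only possibility.

(ii) By \eqref{three}, \(u\) occurs in \(E_2t\). It contains \(\D2\) and avoids
\(\D4\). If \(u\) occurs in \(E_2m\), then \(m\) avoids \(\D{13}\) and \(\D{134}\),
by Lemma~\ref{action2}. So \eqref{three} gives \(m=t\).

(iii) The support of \(t\) lies in \(\{\D3,\D{134},\Omega\}\), and so does that of
\(u\). Suppose that \(u\) occurs in \(E_2m\). Then \(m\) avoids \(\D{13}\), by
Lemma~\ref{action2}. If \(m\) also avoided \(\D{134}\), then \eqref{three} would
force \(u\) to contain \(\D2\) or \(\D{24}\). So \(m\) contains \(\D{134}\).
Applying \(\sigma\) shows in the same way that \(m\) contains \(\D3\).

Now let \(m\) be any standard product that contains \(\D3\) and \(\D{134}\) and
avoids \(\D{13}\). Modulo the ideal \((\D4,\D{234})\) we have
\[
\D2\D{134}\equiv\Omega\equiv\D3\D{124},\qquad
\D3\D{134}\D{24}\equiv\Omega\D{34}.
\]
Therefore \(E_2m\equiv k'm\Omega/(\D3\D{134})\), where \(k'>0\) is the number of
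factors of \(m\) equal to \(\D3\), \(\D{134}\), \(\Omega\) or \(\D{34}\). So \(u\)
occurs in \(E_2m\) if and only if \(m=t\).
\end{proof}

\section{Monomial canonical bases}\label{s:main}

\begin{prop}\label{four}
If \(n=4\), then \(c_t\) is monomial for every standard product \(t\).
\end{prop}

\begin{proof}
By Lemma~\ref{reduce} we may replace \(t\) by any product to which it reduces. By
Remark~\ref{symm} we may use the images under \(\sigma\) and \(\rho\) of every
reduction and of every case already treated. Each repeated application below uses a
single Chevalley generator, and so it terminates.

\Case1 Suppose that \(t\) avoids \(\D4,\D{13},\D{134}\). By repeated use of
Lemma~\ref{steps2}(ii) and then Lemma~\ref{steps2}(i), we may assume that \(t\) also
avoids \(\D3,\Omega,\D{34}\). Then no \(p_{ab}\) divides \(t\). By
Lemma~\ref{steps1}(i), applied with \(E_1\), we can replace every factor \(y_a\) by
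\(x_a\). The result is a product of minors \(\D I\) with \(1\in I\). Its weight lies
in \(\lambda-\mathbb N\alpha_2-\mathbb N\alpha_3\), and so (C3) applies.

\Case2 Suppose that the support of \(t\) lies in \(\{\D2,\D3,\D{23},\Omega\}\). The
image of Lemma~\ref{steps1}(ii) under \(\sigma\) lets us replace each factor \(\D4\)
by \(\D3\). We are then in Case~1.

\Case3 Suppose that the support of \(t\) lies in \(\{\D3,\D{134},\Omega\}\). By
Lemma~\ref{steps1}(ii) and its image under \(\sigma\), we may assume that \(t\)
avoids \(\D{234}\) and \(\D4\). Apply Lemma~\ref{steps2}(iii) until \(\D3\) or
\(\D{134}\) is absent. We are then in Case~2 or its image under \(\sigma\).

\Case4 Suppose that \(t\) avoids \(\D{12},\D{34},\Omega\). Then no \(p_{ab}\) and no
\(\sigma(p_{ab})\) divides \(t\). By Lemma~\ref{steps1}(i), applied with \(F_1\), we
may assume that \(t\) avoids \(\D1,\D{13},\D{14},\D{134}\). The image of the same
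statement under \(\sigma\), applied with \(E_3\), then replaces all factors
\(\D4,\D{24},\D{124}\) by \(\D3,\D{23},\D{123}\) respectively. We are now in Case~2.

\Case5 Suppose that \(t\) avoids \(\D{12},\D{134},\Omega\). By
Lemma~\ref{steps1}(iii) we may assume that \(t\) avoids all the \(x_a\). If \(t\)
contains \(\D3\), then its support lies in \(\{\D2,\D3,\D{23}\}\) and Case~2 applies.
If not, the image of Lemma~\ref{steps1}(iii) under \(\sigma\) replaces all factors
\(\D{23},\D{123}\) by \(\D{24},\D{124}\). This leaves a product of the variables
\(\D2,\D{24},\D{124},\D4,\D{34},\D{234}\). Lemma~\ref{steps2}(i) removes the factors
\(\D{34}\), and we are in Case~4.

\Case6 Suppose that \(t\) avoids \(\D2,\D{24},\D{124},\Omega\); that is, all its
factors are compatible with \(\D{13}\). The image of Lemma~\ref{steps2}(i) under
\(\rho\) replaces each factor \(\D{12}\) by \(\D{13}\), and so we may assume that
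\(t\) avoids \(\D{12}\). If \(t\) avoids \(\D{134}\) or \(\D3\), we are in Case~5 or
its image under \(\sigma\). Otherwise the support of \(t\) lies in
\(\{\D3,\D{13},\D{134}\}\). We remove the factors \(\D{234}\) by
Lemma~\ref{steps1}(ii), and then apply Lemma~\ref{steps1}(iv) until \(\D{13}\) or
\(\D{134}\) is absent. We are then in Case~3 or Case~5.

\smallskip
It remains to check that nothing has been missed. If \(t\) contains \(\D{13}\) or
\(\D{24}\), then Case~6 or its image under \(\rho\) applies. If it contains neither,
then by \eqref{rels} its support lies in one of the sets
\begin{gather*}
\{\D2,\D3,\D{23}\},\quad\{\D2,\D3,\Omega\},\quad
\{\D{124},\D{134},\D{14}\},\quad\{\D{124},\D{134},\Omega\},\\
\{\D3,\D{134},\Omega\},\quad\{\D2,\D{124},\Omega\},\quad\{\D{14},\D{23}\}.
\end{gather*}
The first four are covered by Case~2 and its image under \(\sigma\). The next two are
covered by Case~3 and its image under \(\rho\), and the last by Case~6.
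\end{proof}

The two propositions combine to give our main theorem.

\begin{theo}\label{main}
For \(n\geqslant2\) the following statements are equivalent.
\begin{enumerate}
\item[(i)] We have \(n\leqslant4\).
\item[(ii)] In every irreducible \(\sln n\)-module, every canonical basis vector is
monomial.
\item[(iii)] In every irreducible \(\sln n\)-module, \(K_{\min}=\cone(C)\).
\item[(iv)] In every irreducible \(\sln n\)-module, \(K_{\max}=\cone(C^\vee)\).
\end{enumerate}
\end{theo}

\begin{proof}
Statement (ii) is clear for \(n=2\). It holds for \(n=3\) by (C3), and for \(n=4\) by
Theorem~\ref{bz} and Proposition~\ref{four}. It implies (iii) because
\(K_{\min}\subseteq\cone(C)\). Statements (iii) and (iv) are dual to each other, and
(iii) implies (i) by Proposition~\ref{large}.
\end{proof}

\begin{rema}
For \(n\leqslant4\) the theorem describes the canonical basis, up to positive scalars,
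without reference to the quantum group: its vectors span the extreme rays of the cone
generated by the monomial vectors. The equivalence of (i) and (ii) also holds for the
quantum group, with scalars in \(\mathbb Q(q)\). Indeed, the matrix entries of the
generators lie in \(\mathbb N[q,q^{-1}]\) \cite[Theorem 22.1.7]{Lbook}, and so an
entry of a product of generators vanishes if and only if it vanishes at \(q=1\).
\end{rema}

\section{The optimisation problem}\label{s:opt}

Fix an enumeration \(c_1,\dots,c_d\) of the canonical basis of \(V\), and fix positive
real numbers \(w_1,\dots,w_d\).

\begin{defi}\label{feasible}
A basis \(B=(b_1,\dots,b_d)\) of \(V\) is \emph{feasible} if
\begin{enumerate}
\item[(i)] \(b_j-c_j\) lies in the span of \(c_1,\dots,c_{j-1}\), for each \(j\);
\item[(ii)] every \(X\in\mathcal X\) has a nonnegative matrix in \(B\).
\end{enumerate}
The problem is to maximise \(f(B)=\sum_jw_j\|b_j\|^2\) over the feasible bases. We call
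\(B\) \emph{acute} if \(\ip{b_k}{b_j}\geqslant0\) for all \(k\) and \(j\).
\end{defi}

\begin{rema}\label{gt}
The canonical basis is triangular with respect to the Gelfand--Tsetlin basis when the
patterns are listed in decreasing lexicographic order; this comes from its
compatibility with isotypic filtrations \cite[Chapter 27]{Lbook}. For that enumeration,
(i) says that \(B\) is unitriangular with respect to a suitably scaled Gelfand--Tsetlin
basis. The trace of the Gram matrix considered in \cite{GW} is then \(f(B)\), with the
\(w_j\) recording the choice of scaling.

We need the order only when \(n=3\). In that case it lists the canonical basis vectors
\(c\) of each weight by decreasing value of \(\max\{k\mid c\in F_1^kV\}\). For \(n=4\)
our results hold for every enumeration.
\end{rema}

For the rest of the paper we assume that \(n\leqslant4\). For a feasible basis \(B\) we
write
\begin{equation}\label{N}
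c_j=b_j+\sum_{k<j}N_{kj}b_k,\qquad\delta_j=\sum_{k<j}N_{kj}.
\end{equation}

\begin{lemm}\label{positive}
If \(B\) is feasible, then all \(N_{kj}\) are nonnegative, and
\(0\leqslant\ip{c_k}{b_j}\leqslant\ip{c_k}{c_j}\) for all \(k\) and \(j\). In particular,
\(b_j\) is a weight vector of the same weight as \(c_j\).
\end{lemm}

\begin{proof}
The cone spanned by \(B\) is invariant. By Lemma~\ref{sandwich} and Theorem~\ref{main},
we have \(\cone(C)\subseteq\varepsilon\cone(B)\subseteq\cone(C)^\vee\) for some sign
\(\varepsilon\). Since \(b_j\) has coefficient \(1\) in \(c_j\), the sign is positive.
This gives \(N_{kj}\geqslant0\) and \(\ip{c_k}{b_j}\geqslant0\), and the upper bound
follows from \eqref{N}. So \(b_j\) is orthogonal to every \(c_k\) whose weight differs
from that of \(c_j\).
\end{proof}

The lemma shows that the feasible bases form a bounded set. The matrix in \eqref{N} is
the inverse of a bounded unitriangular matrix, and so it is bounded too. Choose \(M\),
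independent of \(B\), that bounds all the numbers \(\|b_j\|\), \(\|c_j\|\) and
\(N_{kj}\). Let \(\gamma>0\) be the least nonzero value of \(\ip{c_k}{c_j}\).

\begin{lemm}\label{estimate}
If \(B\) is feasible, then for each \(j\)
\[
\|c_j\|^2-\|b_j\|^2\geqslant\sum_{k<j}N_{kj}\,(\gamma-3M^2\delta_k).
\]
\end{lemm}

\begin{proof}
The left side equals \(\sum_{k<j}N_{kj}\ip{b_k}{c_j+b_j}\). Since
\(\|c_k-b_k\|\leqslant M\delta_k\) and \(\ip{c_k}{b_j}\geqslant0\), we have
\[
\ip{b_k}{c_j+b_j}\geqslant\ip{c_k}{c_j}-2M^2\delta_k.
\]
It therefore suffices to show that \(\ip{c_k}{c_j}\geqslant\gamma-M^2\delta_k\) whenever
\(N_{kj}>0\). This is clear if \(\ip{c_k}{c_j}\neq0\). If \(\ip{c_k}{c_j}=0\), take the
inner product of \eqref{N} with \(c_k\). All terms are nonnegative, and so
\(\ip{c_k}{b_k}=0\). Hence
\(\gamma\leqslant\ip{c_k}{c_k}=\ip{c_k}{c_k-b_k}\leqslant M^2\delta_k\), as required.
\end{proof}

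\begin{lemm}\label{acute}
Let \(n\leqslant3\), and take the enumeration of Remark~\ref{gt}. Then every feasible
basis is acute.
\end{lemm}

\begin{proof}
For \(n=2\) the weight spaces have dimension one, and Lemma~\ref{positive} applies. Let
\(n=3\). By the branching rule, \(\ker E_1=(F_1V)^\perp\) meets each weight space in
dimension at most one. Choose a spanning vector \(h\) of each nonzero intersection. The
nonzero vectors \(g=F_1^rh\) form an orthogonal basis of \(V\), the Gelfand--Tsetlin
basis.

Fix \(h\). By (C2) and the choice of enumeration, all canonical basis vectors of the same
weight as \(h\), except the last, lie in \(F_1V\). By Lemma~\ref{positive} and
triangularity, the same is true of the vectors of \(B\). So \(h\) is orthogonal to all but
one of the \(b_j\). After changing its sign if necessary, we have \(h\in\cone(B)^\vee\).
It follows that \(\ip{b_j}{F_1^rh}=\ip{E_1^rb_j}{h}\geqslant0\) for all \(j\) and \(r\).
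Therefore \(\ip{b_k}{b_j}=\sum_g\ip{b_k}{g}\ip{b_j}{g}/\|g\|^2\geqslant0\).
\end{proof}

\begin{theo}\label{opt}
Let \(V\) be any irreducible \(\sln n\)-module, where \(n\leqslant4\).
\begin{enumerate}
\item[(i)] The canonical basis is the unique maximum of \(f\) among acute feasible bases.
\item[(ii)] If \(n\leqslant3\) and the enumeration is that of Remark~\ref{gt}, then the
canonical basis is the unique maximum of \(f\) among all feasible bases.
\item[(iii)] The canonical basis is a strict local maximum of \(f\) among feasible bases.
\item[(iv)] If \(\gamma w_k>3M^3\sum_{j>k}w_j\) for all \(k\), then the canonical basis is
the unique maximum of \(f\) among all feasible bases.
\end{enumerate}
\end{theo}

\begin{proof}
The canonical basis is feasible by (C1). Let \(B\neq C\) be feasible, so that some
\(\delta_j\) is positive. If \(B\) is acute, then
\[
\|c_j\|^2-\|b_j\|^2=\|c_j-b_j\|^2+2\sum_{k<j}N_{kj}\ip{b_k}{b_j}
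\geqslant\|c_j-b_j\|^2
\]
for every \(j\). This proves (i), and (ii) follows by Lemma~\ref{acute}.

If \(B\) is close enough to \(C\), then \(6M^2\delta_k\leqslant\gamma\) for all \(k\).
Lemma~\ref{estimate} then gives
\(f(C)-f(B)\geqslant\frac12\gamma\sum_jw_j\delta_j>0\), which proves (iii). For an
arbitrary feasible \(B\) the same lemma gives
\[
f(C)-f(B)\geqslant\sum_k\delta_k\Bigl(\gamma w_k-3M^3\sum_{j>k}w_j\Bigr),
\]
which proves (iv).
\end{proof}

\begin{rema}
A basis with nonnegative coordinates in the Gelfand--Tsetlin basis is acute. So a
counterexample to the remaining case of the conjecture, that of \(n=4\) with arbitrary
\(w_j\), would have to contain two vectors at an obtuse angle, and hence a vector with a
negative Gelfand--Tsetlin coordinate. We have not excluded this possibility.
\end{rema}

\end{document}
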